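# Beyond a Single Weight: The Győri–Lovász Theorem for Many Simultaneous Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Győri–Lovász theorem splits a $k$-connected graph into $k$ connected parts of prescribed sizes. Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani recently showed how to find these parts in polynomial time. Every known form of the theorem for general $k$ controls one quantity per part. Soltan, Yannakakis and Zussman balanced two quantities between two parts, and asked about more parts and more quantities.

We show that connectivity independent of the number of vertices suffices for any number of parts and any number $d$ of weight functions. The parts are connected and contain prescribed terminals. Each receives the same share of every weight, up to the weight of $2d+1$ vertices. The shares can be any fractions with a common prime-power denominator $q$, and connectivity $O(qd\sqrt{\log(qd)})$ suffices.

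Behind this is an exact division theorem whose connectivity hypothesis, $(q-1)d+1$, is optimal. Its proof uses a nonlinear analogue of harmonic functions, which we call *margin equilibria*. We also obtain a directed version and, for two equal parts and fixed $d$, a randomized polynomial-time algorithm.

## 1 Introduction

Győri [Győ76] and Lovász [Lov77] proved that a $k$-connected graph can be partitioned into $k$ connected parts, with a prescribed terminal and a prescribed size for each part. Lovász's topological proof also covers directed graphs. Chen et al. [CKL+07] and Chandran, Cheung and Issac [CCI18] replaced size by a single positive weight. Polynomial-time algorithms for all of these statements were found only recently [HJKM26].

The applications that motivate the theorem rarely involve one quantity. An island of a power grid must be large and must also match supply with demand. A subnetwork of a data center needs its share of processors, memory and storage at once. The combinatorial proofs do not extend to this setting, because they exchange vertices between parts as if any vertex could replace any other.

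The closest earlier work is by Soltan, Yannakakis and Zussman [SYZ17]. They showed that a 3-connected graph has a partition into two connected parts that balances the size and one further weight. Their proof rotates a line through a planar convex embedding of Linial, Lovász and Wigderson [LLW88]. They asked whether the result extends to more than two parts, and whether it extends to more than two types of vertices. Methods based on connected dominating sets [CGK14] require the connectivity to grow with the number of vertices.

For continuous objects, division with many measures is classical. Alon's necklace theorem [Alo87] divides $d$ measures on an interval equally among $q$ people with $(q-1)d$ cuts, but each person may receive many pieces. Convex equipartitions [KHA14, BZ14] give each person one piece, using the geometry of Euclidean space. We show that in a graph, vertex connectivity plays the role of the number of cuts, and every part can be kept in one piece.

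### 1.1 Our Results

Weights may have either sign. For $w:U\to\mathbb R$, write $w(S)=\sum_{v\in S\cap U}w(v)$ and $\|w\|=\max_v|w(v)|$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $q$ be a prime power, let $d\ge1$, and let $a_1,\dots,a_k$ be positive integers with sum $q$. Let $G=(V,E)$ have connectivity at least $Cqd\sqrt{\log(qd)}$. For any distinct terminals $T=\{t_1,\dots,t_k\}$ and any weights $w_1,\dots,w_d:V\setminus T\to\mathbb R$, there is a partition $V_1,\dots,V_k$ of $V$ such that, for all $i$ and $j$:*

1. *$t_i\in V_i$ and $G[V_i]$ is connected;*
2. *$|V_i\setminus T|$ is the floor or the ceiling of $\frac{a_i}{q}|V\setminus T|$;*
3. *$\left|w_j(V_i)-\frac{a_i}{q}w_j(V)\right|\le(2d+1)\|w_j\|$.*

The number of parts $k$ is arbitrary. Given real target shares $\alpha_1,\dots,\alpha_k\ge\varepsilon$, take a power of two $q\in[1/\varepsilon,2/\varepsilon)$ and round the numbers $\alpha_iq$ to integers with sum $q$. Each part then has its target size up to $\varepsilon|V|+1$. It also has the same composition as the whole graph in all $d$ weights, up to an additive error that depends on neither $|V|$ nor $\varepsilon$. This answers the existence part of both questions of [SYZ17].

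Some increase in connectivity over the one-weight theorem is necessary. For $k$ equal parts, the connectivity must be $\Omega(k\log d)$ (Proposition 7.2).

**Exact division.** Theorem 1 follows by rounding an exact statement in which a few vertices may be shared. A *fractional partition* of a set $U$ into $q$ colors is a function $y:U\times[q]\to[0,1]$ with $\sum_iy(v,i)=1$ for every $v$. Write $y_i=y(\cdot,i)$. The *core* of color $i$ is $\{v:y(v,i)=1\}$, and a vertex in no core is *shared*.

A fractional partition of $V$ is *connected* if every core is nonempty and induces a connected subgraph, and every $v$ with $0<y(v,i)<1$ has a neighbor in the core of color $i$.

**Theorem 2.** *Let $q$ be a prime power and $d\ge1$. Let $G$ be $((q-1)d+1)$-connected and contain a $K_M$ minor, where $M=(q-1)(d+1)+1$. For every continuous $f:[0,1]^V\to\mathbb R^d$, there is a connected fractional partition $y$ with*
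$$f(y_1)=f(y_2)=\dots=f(y_q).$$
*At most $(q-1)d$ vertices are shared, and every two cores are joined by an edge.*

The connectivity hypothesis is optimal for all $q$ and $d$, even for linear $f$ (Proposition 7.1). The function $f$ need not be additive, so it may measure the boundary of a part or the valuations of $d$ different agents. For $q=d=2$, the hypothesis is just 3-connectivity, as in [SYZ17], since every 3-connected graph has a $K_4$ minor.

**Directed graphs.** As in [HJKM26], a digraph with terminals $T=\{t_1,\dots,t_k\}$ is *$k$-$T$-connected* if every non-terminal has paths to all $k$ terminals that share only their first vertex. We assume that terminals have no outgoing edges. No minor is needed in this setting.

**Theorem 3.** *Let $q$ be a prime power, $d\ge1$ and $k=(q-1)d+1$. Let $G$ be $k$-$T$-connected, with weights $w_1,\dots,w_d:V\setminus T\to\mathbb R$. Then $V$ can be partitioned into $k$ in-arborescences rooted at the terminals, and these can be divided into $q$ groups, so that every group has $w_j$-weight within $(2d+1)\|w_j\|$ of $w_j(V)/q$ for every $j$.*

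**An algorithm for two parts.**

**Theorem 4.** *For $q=k=2$ and every fixed $d$, given rational weights, the partition of Theorem 1 can be found by a Las Vegas algorithm in expected polynomial time.*

**Margin equilibria.** The natural approach is to apply a Borsuk–Ulam theorem to a continuous family of connected partitions. The difficulty is continuity. When a cut vertex of one part changes color, everything behind it may change at once.

We remove these jumps by letting the colors compete. Each vertex adds up the signals of its neighbors, color by color. It takes the strongest color, but passes on only the *margin* by which that color beats the runner-up. A vertex about to change color therefore sends almost no signal, and the vertices behind it have already found other support.

This can fail only if all the boundary vertices of some region are tied at once. For generic edge weights, a family with $D$ parameters never has more than $D$ ties. A $(D+1)$-connected graph therefore has no such region.

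The use of generic edge weights comes from [LLW88]. Reinforcing the edges of selected connected sets is an idea used in [SYZ17]. The competition rule resembles the equations for spatial segregation of competing species [CTV05]. The parameter spaces are those of the topological Tverberg theorem [BSS81]. Lovász's homology theorem is a related statement about families of arborescences, but we do not use it.

**What remains open.** We do not obtain exact shares whose denominator is not a prime power. We give no efficient algorithm for $q>2$, where the algorithm of [HJKM26] covers only one weight. For Theorem 1, the right dependence of the connectivity on $d$ lies somewhere between $\log d$ and $d\sqrt{\log d}$.

## 2 Preliminaries

Let $n=|V|$. In Section 3, an undirected edge counts as two opposite arcs.

We use the theorem of Kostochka [Kos84] and Thomason [Tho84]: there is an absolute constant $c$ such that average degree at least $cM\sqrt{\log M}$ forces a $K_M$ minor.

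We also use standard facts about semialgebraic sets [BPR06]. A projection of such a set is semialgebraic and has no larger dimension. If its image has dimension at most $a$ and every fiber has dimension at most $b$, then the set has dimension at most $a+b$.

### 2.1 The Parameter Spaces

Consider the nonnegative $q\times r$ matrices with at most one nonzero entry in each column.

- Let $P(q,r)$ consist of those in which every row sums to $1$. This is a compact polyhedral complex of dimension $r-q$.
- Let $J(q,r)$ consist of those whose entries sum to $1$. This is a compact polyhedral complex of dimension $r-1$.

These spaces are the deleted product and the deleted join of a simplex. The following theorem is the equivariant core of the topological Tverberg theorem.

**Theorem 2.1** ([BSS81, Öza87, Vol96]; see [Mat03]). *Let $q$ be a prime power and $d\ge1$. Let $X$ be $P(q,(q-1)(d+1)+1)$ or $J(q,(q-1)d+1)$. Let $F=(F_1,\dots,F_q):X\to(\mathbb R^d)^q$ be continuous, and suppose that permuting the rows of $x$ permutes the components of $F(x)$ in the same way. Then $F_1(x)=\dots=F_q(x)$ for some $x\in X$.*

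Both choices of $X$ have dimension $(q-1)d$.

### 2.2 Rounding

The next lemma is a variant of the Beck–Fiala argument [BF81].

**Lemma 2.2.** *Let $y$ be a fractional partition of $U$ into $k$ colors, let $w_1,\dots,w_d:U\to\mathbb R$, and put $\sigma_i=\sum_vy(v,i)$. There is a partition $U_1,\dots,U_k$ of $U$ such that $y(v,i)>0$ for all $v\in U_i$, $|U_i|\in\{\lfloor\sigma_i\rfloor,\lceil\sigma_i\rceil\}$, and*
$$\Big|w_j(U_i)-\sum_vy(v,i)w_j(v)\Big|\le(2d+1)\|w_j\|\qquad\text{for all }i,j.$$

*Proof.* View $y$ as a matrix with one row per element. Add a row of weight zero with entries $\lceil\sigma_i\rceil-\sigma_i$. All row sums and column sums are now integers. Call an entry *floating* if it lies in $(0,1)$. A row or column containing a floating entry contains at least two. Call a column *large* if it contains at least $2d+2$.

Suppose there are $N>0$ floating entries. We seek a perturbation of them that preserves all row sums, all column sums, and the $d$ weighted sums of each large column. The rows impose at most $N/2$ equations. A column with $N_i>0$ floating entries imposes one equation, or $d+1$ if it is large, and hence at most $N_i/2$.

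The row-sum equations and the column-sum equations add up to the same equation, so the system has rank at most $N-1$. A nonzero perturbation therefore exists. Follow it until some entry reaches $0$ or $1$, and repeat until no floating entry remains.

The weighted sums of a column are unchanged while the column is large. Afterwards at most $2d+1$ of its entries change, each by less than $1$. Entries that were zero stay zero. Deleting the extra row gives the required partition and sizes. ∎

## 3 Margin Equilibria

Fix $q\ge2$. The *margin map* $\pi:\mathbb R_{\ge0}^q\to\mathbb R_{\ge0}^q$ is
$$\pi(a)_i=\max\Big\{0,\ a_i-\max_{l\ne i}a_l\Big\}.$$
At most one coordinate of $\pi(a)$ is positive.

**Definition 3.1 (Margin equilibrium).** A *system* on a digraph consists of a weight $W(v,w)\ge0$ on each arc and a vector $s(v)\in\mathbb R^q_{\ge0}$ at each vertex. We require $\sum_wW(v,w)\le\frac12$ and $\|s(v)\|_1\le1$ for every $v$. A vertex with $s(v)\ne0$ is a *source*. A *margin equilibrium* is a function $u:V\to\mathbb R^q_{\ge0}$ such that
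$$u(v)=\pi(a(v)),\qquad\text{where }\ a(v)=s(v)+\sum_wW(v,w)\,u(w).$$
A vertex $v$ is *won by $i$* if $u_i(v)>0$. It is *tied* if $u(v)=0$ and $a(v)\ne0$, and *silent* if $a(v)=0$.

**Lemma 3.2 (Existence and uniqueness).** *Every system has exactly one equilibrium. It depends continuously on $(W,s)$ and satisfies $\|u(v)\|_1\le2$ for all $v$.*

*Proof.* On each convex region where the order of the coordinates of $a$ is fixed, $\pi(a)=(a_i-a_l)e_i$ for fixed $i\neq l$. This linear map has $\ell_1$ operator norm $1$. Cutting a segment into pieces along these regions shows that $\pi$ is $1$-Lipschitz in $\ell_1$.

The map defining an equilibrium is therefore a $\frac12$-contraction in the norm $\max_v\|u(v)\|_1$. The contraction principle gives existence, uniqueness and continuity. The bound follows from $\|u(v)\|_1\le1+\frac12\max_w\|u(w)\|_1$. ∎

The next lemma says that every color is connected to its sources.

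**Lemma 3.3 (Paths to sources).** *If $a_i(v)>0$ and $s_i(v)=0$, then $v$ has an out-neighbor won by $i$. Every vertex won by $i$ has a path, through vertices won by $i$, to a vertex $v'$ with $s_i(v')>0$.*

*Proof.* If $s_i(v)=0$, then $u_i(v)\le a_i(v)\le\frac12\max_wu_i(w)$, where $w$ ranges over the out-neighbors of $v$. This gives the first claim. It also shows that a vertex won by $i$ with $s_i(v)=0$ has an out-neighbor with a strictly larger value of $u_i$. Following such out-neighbors proves the second claim. ∎

We now bound the number of ties across a whole family of systems. Let $A$ be the set of arcs.

**Lemma 3.4 (Few ties).** *Let $X$ be a semialgebraic set of dimension at most $D$. Let $b_x\in\mathbb R^A_{\ge0}$ and $s_x$ be semialgebraic functions of $x\in X$. Suppose that for all $x\in X$ and $p\in(0,\varepsilon)^A$, the pair $(b_x+p,\ s_x)$ is a system in which no source is tied. Then the set of $p$ for which some $x$ has more than $D$ tied vertices is semialgebraic and has dimension less than $|A|$.*

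*Proof.* Fix a set $S$ of $D+1$ vertices. Let $Z_S$ be the set of pairs $(x,p)$ for which every vertex of $S$ is tied. This set is semialgebraic. Write $p=(p_S,p')$, where $p_S$ consists of the coordinates on arcs with tail in $S$, and fix $x$ and $p'$.

Let $\bar u$ be the equilibrium of the system obtained by setting $W(v,\cdot)=0$ and $s(v)=0$ for all $v\in S$. It does not depend on $p_S$. If $(x,p)\in Z_S$, the equilibrium $u$ of the original system vanishes on $S$. It then solves the modified system too, so $u=\bar u$.

Each $v\in S$ is tied and is not a source. Hence there are colors $i\ne l$ with $a_i(v)=a_l(v)>0$, and so
$$\sum_w\big(b_x(v,w)+p(v,w)\big)\big(\bar u_i(w)-\bar u_l(w)\big)=0.$$
Some out-neighbor $w$ has $\bar u_i(w)>0$, and therefore $\bar u_l(w)=0$. This is thus a nontrivial affine equation in the variables $p(v,\cdot)$.

Different vertices of $S$ involve disjoint sets of variables. The fiber of $Z_S$ over $(x,p')$ therefore lies in finitely many affine subspaces of codimension $D+1$. It follows that
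$$\dim Z_S\le D+|A|-(D+1)=|A|-1.$$
Project to $p$ and take the union over all $S$. ∎

Finally, we turn a family of equilibria into a balanced fractional partition. Call a family $(W_x,s_x)$ *symmetric* if permuting the rows of $x$ leaves $W_x$ unchanged and permutes the coordinates of every $s_x(v)$ in the same way.

**Lemma 3.5 (Balancing).** *Let $q$, $d$ and $X$ be as in Theorem 2.1. Let $(W_x,s_x)_{x\in X}$ be a continuous symmetric family of systems, and suppose that no vertex of $U\subseteq V$ is silent for any $x$. For every continuous $f:[0,1]^U\to\mathbb R^d$, there are $x\in X$ and a fractional partition $y$ of $U$ such that $f(y_1)=\dots=f(y_q)$, and $y(v,i)>0$ only if $a_i(v)$ is a largest coordinate of $a(v)$ at $x$.*

*Proof.* For a positive integer $m$, define
$$y^{m,x}(v,i)=\frac{a_i(v)^m}{\sum_la_l(v)^m}\qquad(v\in U),$$
using the equilibrium at $x$. This is well defined because $v$ is not silent, and it is continuous in $x$ by Lemma 3.2. By uniqueness of the equilibrium, permuting the rows of $x$ permutes the colors of $y^{m,x}$.

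Theorem 2.1 gives a point $x_m$ at which all the values $f(y_i^{m,x_m})$ are equal. Pass to a subsequence along which $x_m\to x$ and $y^{m,x_m}\to y$. By continuity, the values $f(y_i)$ are equal.

If $a_i(v)<a_l(v)$ at $x$, then the ratio $a_i(v)/a_l(v)$ is bounded by a constant below $1$ near $x$. Its $m$-th power tends to zero, so $y(v,i)=0$. ∎

## 4 The Partition Theorem

We first derive the main theorem from Theorem 2.

*Proof of Theorem 1.* Extend each $w_j$ by zero on $T$. Consider the $d+2$ weights $w_1,\dots,w_d,\mathbf 1_T,\mathbf 1_{V\setminus T}$, and let $f:[0,1]^V\to\mathbb R^{d+2}$ be the linear map they define. Theorem 2 requires connectivity $(q-1)(d+2)+1$ and a clique minor of order $(q-1)(d+3)+1$. Both numbers are at most $4qd$. For large enough $C$, the Kostochka–Thomason theorem supplies the minor. We obtain a connected fractional partition $y$ in which every color has exactly a $1/q$ share of each weight.

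Every color has total mass $k/q\le1$ on $T$. Any $r$ terminals therefore have positive mass in at least $r$ colors. By Hall's theorem, there are distinct colors $c_1,\dots,c_k$ with $y(t_i,c_i)>0$. Partition $[q]$ into sets $I_1,\dots,I_k$ with $|I_i|=a_i$ and $c_i\in I_i$, and define
$$y'(v,i)=\sum_{c\in I_i}y(v,c).$$
Apply Lemma 2.2 to $y'$ on $V\setminus T$, and add $t_i$ to the $i$-th resulting set to form $V_i$. Properties 2 and 3 follow from that lemma.

The set $V_i$ contains the cores of all colors in $I_i$. Their union is connected, because cores are connected and pairwise adjacent. Every other vertex of $V_i$ has positive mass in some color of $I_i$, so it has a neighbor in this union. Hence $G[V_i]$ is connected. ∎

The rest of this section proves Theorem 2.

### 4.1 The Family of Systems

Let $D=(q-1)d$ and $X=P(q,M)$, so that $\dim X=D$. Let $B_1,\dots,B_M$ be the branch sets of a $K_M$ minor. They are disjoint, connected and pairwise adjacent. For $x\in X$, put $x_i(v)=x_{ij}$ if $v\in B_j$, and $x_i(v)=0$ if $v$ lies in no branch set. For each $v$, at most one of the numbers $x_i(v)$ is positive.

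Set
$$\theta=\frac1{2M},\qquad\eta=\frac{\theta^2}{8n},\qquad\varepsilon=\frac{\eta^n}{3n}.$$
For $p\in(0,\varepsilon)^A$, define
$$s_i(v)=\max\{0,\ x_i(v)-\theta\},\qquad b_x(v,w)=\frac1{4n}\sum_ix_i(v)\,x_i(w),\qquad W=b_x+p.$$
The total $b_x$-weight leaving a vertex is at most $\frac14$, and so is the total $p$-weight. For each fixed $p$, this is a continuous, semialgebraic and symmetric family of systems.

The purpose of $\theta$ is to reinforce a branch set before it becomes a source. A new source of color $i$ is then already attached to the rest of that color.

**Lemma 4.1 (Connected colors).** *For all $x$ and $p$, every source is won by its own color. The set $C_i$ of vertices won by $i$ is connected and contains a branch set.*

*Proof.* Fix $i$. Let $U_i=\{v:x_i(v)>0\}$ and $R_i=\{v:x_i(v)\ge\theta\}$.

We first bound the influence of other colors on $U_i$. Put
$$\mu=\max_{v\in U_i}\sum_{l\ne i}a_l(v).$$
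A vertex $v\in U_i$ is not a source of any other color, and $b_x(v,w)>0$ only if $w\in U_i$. Using $u_l\le a_l$ on $U_i$ and $\|u(w)\|_1\le2$ everywhere, we get $\mu\le\mu/4+2n\varepsilon$. Thus $\mu\le3n\varepsilon=\eta^n$, and
$$u_i(v)\ge a_i(v)-\eta^n\qquad\text{for all }v\in U_i.\tag{1}$$

Row $i$ of $x$ sums to $1$, so $x_{ij}\ge1/M=2\theta$ for some $j$. The set $R_i$ is a union of branch sets that includes $B_j$, so it is connected.

We claim that $u_i(v)\ge\eta^{\ell+1}$ for every $v\in R_i$ at distance $\ell$ from $B_j$ in $G[R_i]$. For $\ell=0$, inequality (1) gives $u_i(v)\ge\theta-\eta^n\ge\eta$. For $1\le\ell\le n-1$, the arc from $v$ to a neighbor at distance $\ell-1$ has weight at least $\theta^2/(4n)=2\eta$. By induction and (1),
$$u_i(v)\ge2\eta\cdot\eta^{\ell}-\eta^n\ge\eta^{\ell+1}.$$

Hence $R_i\subseteq C_i$. All sources of color $i$ lie in $R_i$. By Lemma 3.3, every vertex of $C_i$ has a path to $R_i$ inside $C_i$, so $C_i$ is connected. ∎

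### 4.2 Proof of Theorem 2

By Lemma 4.1, no source is tied. Lemma 3.4 therefore lets us fix $p$ so that, for every $x\in X$, at most $D$ vertices are tied.

**Lemma 4.2 (No silent vertices).** *For this $p$, no vertex is silent for any $x\in X$.*

*Proof.* Suppose that the set $Z$ of silent vertices is nonempty. All arc weights are positive, so every neighbor $w$ of a silent vertex has $u(w)=0$. Every neighbor of $Z$ outside $Z$ is therefore tied.

Deleting the tied vertices then separates $Z$ from the nonempty set $C_1$. There are at most $D$ tied vertices, which contradicts $(D+1)$-connectivity. ∎

*Proof of Theorem 2.* Apply Lemma 3.5 with $U=V$ to obtain $x$ and $y$ with $f(y_1)=\dots=f(y_q)$. A vertex won by $i$ has $y(v,i)=1$, so the core of color $i$ contains $C_i$. All remaining vertices are tied, and there are at most $D$ of them.

If $v$ is tied and $y(v,i)>0$, then $a_i(v)>0$ and $v$ is not a source. By Lemma 3.3, $v$ has a neighbor in $C_i$. Together with Lemma 4.1, this shows that $y$ is a connected fractional partition. The cores contain distinct branch sets, so they are pairwise adjacent. ∎

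## 5 Directed Graphs

Let $G$ be $k$-$T$-connected, and let $q\ge2$. For $x\in J(q,k)$, let $s(t_j)$ be the $j$-th column of $x$, and let $s$ vanish on non-terminals. Take $W=p$, where $p\in(0,\frac1{2n})^A$. A terminal with a nonzero column is won, and a terminal with a zero column is silent.

**Lemma 5.1.** *There is a choice of $p$ for which no non-terminal is silent for any $x\in J(q,k)$.*

*Proof.* The matrices with exactly $r$ zero columns form a semialgebraic set of dimension $k-1-r$. Apply Lemma 3.4 to each of these finitely many sets. We obtain one $p$ such that every such matrix has at most $k-1-r$ tied vertices.

Suppose that a non-terminal $v$ is silent at a matrix with $r$ zero columns. It has $k-r$ paths to won terminals that share only $v$. On each path, the first vertex that is not silent is an out-neighbor of a silent vertex, and hence is tied. This gives $k-r$ distinct tied vertices, a contradiction. ∎

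*Proof of Theorem 3.* Fix $p$ as in Lemma 5.1. Apply Lemma 3.5 with $U=V\setminus T$ and the linear map given by $w_1,\dots,w_d$. Round the resulting fractional partition by Lemma 2.2. Each color has $w_j$-weight within $(2d+1)\|w_j\|$ of $w_j(V)/q$. Give each won terminal its winning color, and color the silent terminals arbitrarily.

Every won vertex keeps its winning color. By Lemma 3.3, every non-terminal of color $i$ has a path within color $i$ to a terminal of that color. A breadth-first search backwards from the terminals splits each color class into in-arborescences. The color classes are the required groups. ∎

The same lemma gives a short proof of Lovász's original theorem. Assume $k\ge2$, take $q=k$, and restrict to diagonal matrices $x$, which form a simplex. The map
$$x\longmapsto\frac1{|V\setminus T|}\Big(\sum_{v\notin T}y^{m,x}(v,i)\Big)_{i\in[k]}$$
is continuous and sends each face of the simplex into itself. It is therefore onto. Choose preimages of the normalized size vector, let $m\to\infty$ as in Lemma 3.5, and round by Lemma 2.2. This gives the exact prescribed sizes.

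## 6 A Polynomial-Time Algorithm for Two Parts

For $q=2$, the equilibrium equation becomes linear. Put $z=u_1-u_2$. The margin map preserves the difference of the two coordinates, so
$$z=(I-W)^{-1}(s_1-s_2).$$
A vertex is won by color 1 if $z(v)>0$, and by color 2 if $z(v)<0$.

*Proof of Theorem 4.* We use the construction of Section 4.1 for the $d+2$ weights in the proof of Theorem 1. The number $M$ is a constant, so the branch sets can be found in polynomial time [RS95].

The space $X$ is a union of a constant number of polytopes, on each of which $s$ is affine in $x$. The entries of $W$ have degree at most two in $(x,p)$. The spectral radius of $W$ is at most $\frac12$, so $\det(I-W)>0$. By Cramer's rule, on each polytope $z(v)$ has the sign of a polynomial $g_v(x,p)$ of degree at most $2n$. The algorithm is as follows.

1. Choose the coordinates of $p$ independently and uniformly from an equally spaced grid in $(0,\varepsilon)$, of size $2^{\mathrm{poly}(n)}$ as specified below.
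2. On each polytope, list all sign vectors realized by the polynomials $g_v(\cdot,p)$.
3. For each sign vector, give the positive vertices to color 1 and the negative vertices to color 2. If every zero vertex has neighbors of both signs, solve a linear program for a division of the zero vertices that halves all $d+2$ weights.
4. If some program is feasible, round its solution as in the proof of Theorem 1. Otherwise return to step 1.

*Running time of one round.* The number $\varepsilon$ has polynomial bit length. There are constantly many variables $x$, so the polynomials $g_v(\cdot,p)$ can be computed by interpolation in polynomial time. Their realizable sign vectors can be listed in polynomial time [BPR06, Chapter 13]. Linear programming and the proof of Lemma 2.2 also take polynomial time.

*Correctness.* By Lemma 4.1, every feasible solution in step 3 is a connected fractional partition with adjacent cores. Any output is therefore correct.

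*Success probability.* Call $p$ *exceptional* if some $x$ has a silent vertex. If $p$ is not exceptional, the proof of Theorem 2 shows that some program in step 3 is feasible. By Lemma 3.4 and the proof of Lemma 4.2, the exceptional set has empty interior.

A vertex is silent exactly when $z$ vanishes on it and on all its neighbors. The exceptional set is thus defined by an existential formula with constantly many quantified variables, and with polynomially many polynomials of degree at most $2n$. Quantifier elimination [BPR06, Chapter 14] describes it by the signs of at most $2^{\mathrm{poly}(n)}$ nonzero polynomials in $p$, each of degree at most $2^{\mathrm{poly}(n)}$. We use only this bound and do not compute the description.

An exceptional point at which none of these polynomials vanishes would be an interior point. Hence the exceptional set lies in the zero set of their product. Take the grid size to be at least twice the resulting bound on the degree of that product. By the Schwartz–Zippel lemma, each round succeeds with probability at least $\frac12$. ∎

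## 7 Lower Bounds

We first show that the connectivity in Theorem 2 cannot be reduced.

**Proposition 7.1.** *For all $q\ge2$ and $d\ge1$, there are $(q-1)d$-connected graphs with arbitrarily large cliques, and $d$ weights on each, such that no connected fractional partition into $q$ colors divides all the weights equally.*

*Proof.* Let $S$ consist of $d$ disjoint groups of $q-1$ vertices. Add $q+1$ disjoint large cliques, each completely joined to $S$. This graph is $|S|$-connected. Let $w_j$ be the indicator of the $j$-th group.

In an equal division, each color has mass $(q-1)/q<1$ on each group, so no vertex of $S$ lies in a core. Each core is connected and therefore lies within one clique. Some clique contains no core. Its vertices are shared but have no neighbor in any core, a contradiction. ∎

The next bound holds even when a large additive error is allowed. The construction adapts an example for connected dominating sets from [CGK14].

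**Proposition 7.2.** *Let $k\ge2$ and $d\ge4$. For every $L$, there is a $\lfloor k/2\rfloor\lfloor\log_4d\rfloor$-connected graph with at most $d$ zero-one weights, each of total $L$, such that in every partition into $k$ connected parts, some part receives none of some weight.*

*Proof.* Put $g=\lfloor k/2\rfloor$ and $r=\lfloor\log_4d\rfloor$. Start with a clique divided into $2r$ groups of size $g$. For each set $R$ of $r$ groups, add a clique $K_R$ of size $L$, completely joined to those groups. The graph is $rg$-connected. The weights are the indicators of the cliques $K_R$, and there are $\binom{2r}{r}\le d$ of them.

Some part contains at most $2rg/k\le r$ vertices of the central clique. It therefore misses every group in some set $R$ of $r$ groups. Since the part is connected, it either misses $K_R$ or lies inside $K_R$. In the second case it misses every other $K_{R'}$. ∎

Finally, the connectivity must depend on the shares as soon as there are three weights. This has no counterpart in the one-weight theorem.

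**Proposition 7.3.** *For all $\kappa\ge1$ and $L\ge1$, there is a $\kappa$-connected graph with three zero-one weights, each of total $\kappa L$, such that every connected set with positive first and third weights has at least a $1/\kappa$ share of the second.*

*Proof.* Arrange $3L$ cliques of size $\kappa$ in a row, and join consecutive cliques completely. The weights are the indicators of the first, middle and last $L$ cliques. A connected set that meets the first and last thirds contains a vertex from each of the $L$ middle cliques. ∎
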